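\documentclass[11pt]{article}
\usepackage[margin=27mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\MSE}{MSE}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\rr}{\rangle\!\rangle}

\title{The exact mini-max bound in quantum channel estimation\\ and its sharp comparison with the Cram\'er-Rao bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the asymptotic limit of the mini-max mean square error for a regular one-parameter family of quantum channels, when $n$ copies of the channel act on a single input state. The formula holds both for errors of order $1/n$ and for errors of order $1/n^2$, with or without noise. For input dimension $d$, the ratio of this limit to the maximum of the Cram\'er-Rao bound lies in $[1,d]$ in the first case and in $[\pi^2,2\lambda_d/(d^2-1)]$ in the second. Here $\lambda_d$ is the lowest Dirichlet eigenvalue of the set of density matrices. All four end points are attained. The local asymptotic mini-max bound always takes the lower value. Hence, without feedback, the mini-max bound can exceed the maximum of the local bounds.
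\end{abstract}

\section{Introduction}\label{s1}

An unknown quantum channel $\Lambda_\theta$ is identified by sending a known state through it and measuring the output. We study the parallel scheme. One state, possibly entangled with a reference system, is sent through $n$ copies of the channel, and an arbitrary measurement is made on the whole output. The mean square error (MSE) typically decreases as $n^{-\alpha}$ with $\alpha=1$ or $\alpha=2$. Its coefficient can be assessed in two ways. The Cram\'er-Rao approach optimizes the Fisher information at one point, with an input that may depend on that point. The mini-max approach requires one input and one measurement to work for all $\theta$.

Hayashi \cite{Ha} compared the two approaches through the local asymptotic mini-max bound $C_\alpha$. He showed that $C_1$ equals the Cram\'er-Rao bound $\tilde C_1$, whereas $C_2=\pi^2\tilde C_2$ in phase estimation. He also identified the limit of the global mini-max bound with $\max_\theta C_\alpha[\Lambda_\theta]$ \cite[Proposition 3]{Ha}. The proof of this last statement chooses the input of a second stage from the outcome of a first stage. It therefore uses feedback, which the parallel scheme does not provide.

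The Cram\'er-Rao side is now well understood. Building on Fujiwara and Imai \cite{FI}, Zhou and Jiang \cite{ZJ} computed $\tilde C_\alpha$ for every channel, using error-correcting codes designed for the true parameter. Adaptive control does not change these coefficients \cite{KGAD}; see also \cite{WLP,Ha2} for recent developments. Less is known on the mini-max side. Jarzyna and Demkowicz-Dobrza\'nski \cite{JD} compared Bayesian errors with the Fisher information in phase estimation. G\'orecki, Demkowicz-Dobrza\'nski, Wiseman and Berry \cite{GDWB} established the factor $\pi^2$ for $e^{i\theta H}$ with any Hermitian $H$, and discussed its relevance when noise can be removed by error correction. Hayashi, Liu and Yuan \cite{HLY} obtained global $1/n^2$ scaling for phase estimation under noise that decreases with $n$. For unitary tomography, parallel queries match sequential ones in order of magnitude \cite{HeLY}. None of these works gives the mini-max coefficient for a general family, in which the noise, and with it the optimal code, moves with $\theta$.

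This paper gives that coefficient. Our results are the following.
(1) The limit of $n^\alpha$ times the mini-max MSE is $\min_\mu\sup_\theta B_{\alpha,\theta}(\mu)$, where $\mu$ runs over probability measures on the one-site density matrices and $B_{\alpha,\theta}$ is an explicit functional (Theorem \ref{th1}).
(2) The local bound is $\min_\mu B_{\alpha,\theta}(\mu)$. It equals $\tilde C_1$ for $\alpha=1$ and $\pi^2\tilde C_2$ for $\alpha=2$ (Corollary \ref{c1}).
(3) The global bound is at most $d\max_\theta\tilde C_1$ for $\alpha=1$, and at most $\frac{2\lambda_d}{d^2-1}\max_\theta\tilde C_2$ for $\alpha=2$. Inputs that do not depend on the channel family come arbitrarily close to these values, and neither constant can be lowered for any $d$ (Theorem \ref{th2}). The second constant is $4\pi^2/3$ for a qubit, and it grows as $d^3$.

In particular, the identification in \cite[Proposition 3]{Ha} fails in the parallel scheme, for both orders. It already fails for a fixed qubit Hamiltonian followed by a random $X$ or $Y$ measurement.

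Our inputs purify mixtures of tensor powers, as in the post-selection technique \cite{CKR}. They play the role that the sine states play in phase estimation \cite{BDM,IH}, and the states of \cite{Kahn} in $SU(d)$ estimation. The main new step is an exact identity, (\ref{exact}) below, for the error of a first-order differential operator acting on these states. It covers both orders and leaves all dependence on $\theta$ to the measurement.

Section \ref{s2} fixes the model and recalls the Cram\'er-Rao bound. Section \ref{s3} derives the mini-max bound. Section \ref{s4} evaluates the local bound and compares the two approaches. Section \ref{s5} contains the examples that show sharpness. Three lemmas are proved in the appendix.

\section{Cram\'er-Rao bound in quantum channel estimation}\label{s2}

Let $\Theta$ be a compact interval, and let $\Lambda_\theta$ be a channel from $\cH=\mathbb C^d$, $d\ge2$, to a finite-dimensional system $\cK$. Let $\cR$ be a copy of $\cH$. An estimator consists of a state $\rho_n$ on $(\cH\otimes\cR)^{\otimes n}$ and a POVM $M^n$ on $(\cK\otimes\cR)^{\otimes n}$ with values in $\Theta$. Its error is
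\[
\MSE_\theta(\rho_n,M^n)=\int(\hat\theta-\theta)^2\,
\Tr\big[(\Lambda_\theta^{\otimes n}\otimes{\rm id})(\rho_n)M^n(d\hat\theta)\big].
\]
Every input can be purified, and a pure input has Schmidt rank at most $d^n$. So we may take the input pure and the reference system arbitrary. Real-valued estimates may also be used, since truncation to $\Theta$ does not increase the error.

Write $\Lambda_\theta(\rho)=\sum_iF_i(\theta)\rho F_i(\theta)^\dagger$, and let $V_\theta=\sum_iF_i(\theta)\otimes|i\rangle$ be the corresponding isometry from $\cH$ to $\cK\otimes\cE$. A dot denotes $d/d\theta$, and identity factors are omitted. Define
\begin{gather*}
H_\theta=iV_\theta^\dagger\dot V_\theta,\qquad
\cS_\theta=\{V_\theta^\dagger hV_\theta \mid h\text{ Hermitian on }\cE\},\qquad
\Delta_\theta=2\min_{S\in\cS_\theta}\|H_\theta-S\|.
\end{gather*}
The matrix $H_\theta$ is Hermitian, and the real space $\cS_\theta$, called the Kraus span, contains $I$. We assume the following regularity conditions throughout.
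\begin{description}
\item[(A1)] The $F_i(\theta)$ are of class $C^2$ and linearly independent at every $\theta$.
\item[(A2)] The map $\theta\mapsto\Lambda_\theta$ is injective, and its derivative never vanishes.
\item[(A3)] The dimension of $\cS_\theta$ is constant.
\end{description}
A non-constant real-analytic family satisfies them near every point outside a discrete set. By (A3), the range, the kernel and the pseudo-inverse of $h\mapsto V_\theta^\dagger hV_\theta$ are continuous in $\theta$. We say that the family has \emph{order $1$} if $\Delta_\theta=0$ for all $\theta$, and \emph{order $2$} if $\Delta_\theta>0$ for all $\theta$.

Let $\cD$ be the set of density matrices on $\cH$, and let $\cD^\circ$ be the set of invertible ones. We regard $\cD$ as a convex body of dimension $d^2-1$, with the Hilbert-Schmidt metric and its Lebesgue measure.

For order 1, put $D_{\theta,h}=\dot V_\theta+ihV_\theta$. Then $V_\theta^\dagger D_{\theta,h}=0$ exactly when $V_\theta^\dagger hV_\theta=H_\theta$. Define
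\begin{equation}\label{j}
j_\theta(\sigma)=4\min\{\Tr\sigma D_{\theta,h}^\dagger D_{\theta,h}\mid V_\theta^\dagger D_{\theta,h}=0\}.
\end{equation}
This function is monotone and homogeneous in $\sigma\ge0$. It is positive on $\cD^\circ$, because $D_{\theta,h}=0$ would imply $\dot\Lambda_\theta=0$.

For order 2, define the affine space
\[
\cV_\theta=\{v=v^\dagger\mid \Tr vH_\theta=1,\ \Tr vS=0\text{ for all }S\in\cS_\theta\}.
\]
Its elements are traceless. The duality of the trace norm and the operator norm gives $\min_{v\in\cV_\theta}\|v\|_1=2/\Delta_\theta$. Splitting a minimizer into its positive and negative parts, we obtain $\sigma_\pm\in\cD$ with orthogonal supports such that
\begin{equation}\label{vstar}
v_\theta^*=(\sigma_+-\sigma_-)/\Delta_\theta\in\cV_\theta,\qquad \Tr (v_\theta^*)^2\le 2/\Delta_\theta^2 .
\end{equation}
This is the duality behind the codes of \cite{ZZPJ,ZJ}.

Let $J^S[\Lambda_\theta^{\otimes n}]$ be the SLD Fisher information of the output, maximized over inputs. As in \cite{Ha}, the Cram\'er-Rao bound is $\tilde C_\alpha[\Lambda_\theta]=\limsup_n n^\alpha/J^S[\Lambda_\theta^{\otimes n}]$. Theorems 2 and 3 of \cite{ZJ} state that $J^S/n\to4\min\{\|D_{\theta,h}\|^2\mid V_\theta^\dagger D_{\theta,h}=0\}$ if $\Delta_\theta=0$, and that $J^S/n^2\to\Delta_\theta^2$ otherwise. Applying the minimax theorem to (\ref{j}), we get for the two orders
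\begin{equation}\label{CR}
\tilde C_1[\Lambda_\theta]=\frac1{\max_{\sigma\in\cD}j_\theta(\sigma)},\qquad
\tilde C_2[\Lambda_\theta]=\frac1{\Delta_\theta^2}.
\end{equation}
Both are continuous in $\theta$. For $\tilde C_1$, this holds because the constraint on $h$ moves continuously and $h\mapsto hV_\theta$ is injective by (A1).

\section{Asymptotic mini-max bound}\label{s3}

Let $\mu$ be a probability measure on $\cD$, with mean $\bar\sigma_\mu$. For a family of order 1, define
\[
B_{1,\theta}(\mu)=1/j_\theta(\bar\sigma_\mu)\in(0,\infty].
\]
For a family of order 2, let $x(\sigma)=\Tr\sigma H_\theta$, and let $y(\sigma)$ be the orthogonal projection of $\sigma$ onto $\cS_\theta$. Define
\begin{equation}\label{B2}
B_{2,\theta}(\mu)=\sup_f\int\big(\partial_xf-f^2\big)\big(x(\sigma),y(\sigma)\big)\,\mu(d\sigma),
\end{equation}
where $f$ runs over the real functions that are smooth near the image of $\cD$ in $\mathbb R\times\cS_\theta$. The functional $B_{2,\theta}$ is non-negative and convex. It is Huber's variational expression \cite{Hu} for one quarter of the Fisher information of the conditional law of $x$ given $y$, with respect to shifts of $x$. The variable $y$ is in one-to-one correspondence with the state $\Tr_\cK V_\theta\sigma V_\theta^\dagger$ of the environment. Thus only the spread of $x$ that the environment cannot see is useful.

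For a positive continuous weight $w$ on $\Theta$, put
\[
R_n(w)=\inf_{(\rho_n,M^n)}\max_{\theta\in\Theta}w(\theta)\MSE_\theta(\rho_n,M^n).
\]
The usual mini-max bound is $R_n=R_n(1)$.

\begin{thm}\label{th1}
If the family has order $\alpha\in\{1,2\}$, then
\begin{equation}\label{main}
\lim_{n\to\infty}n^\alpha R_n(w)=\min_\mu\sup_{\theta\in\Theta}w(\theta)B_{\alpha,\theta}(\mu)<\infty .
\end{equation}
In the remaining case, where $\Delta_\theta$ vanishes at some points but not at all points, $nR_n(w)$ stays between two positive constants for large $n$.
\end{thm}

The theorem follows from two propositions. The first says that every sequence of estimators is limited, at all points simultaneously, by a single measure $\mu$. We write $U_{\theta_0,\epsilon}=\{\theta\in\Theta\mid|\theta-\theta_0|<\epsilon\}$.

\begin{prop}\label{p1}
Let the family have order $\alpha$, and let estimators be given for infinitely many $n$. Then there are a subsequence $\mathcal N$ and a measure $\mu$ such that, for every $\theta_0\in\Theta$,
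\begin{equation}\label{low}
B_{\alpha,\theta_0}(\mu)\le\lim_{\epsilon\to0}\limsup_{n\in\mathcal N}\sup_{\theta\in U_{\theta_0,\epsilon}}n^\alpha\MSE_\theta(\rho_n,M^n).
\end{equation}
\end{prop}

\begin{proof}
Let $\Psi_n$ be the pure input. Apply Lemma \ref{l1} to its marginal on $\cH^{\otimes n}$ to obtain $\mathcal N$ and $\mu$. All limits are taken along $\mathcal N$. Put $T_n=\int\hat\theta M^n(d\hat\theta)$. Since $\int(\hat\theta-\theta)^2M^n(d\hat\theta)\ge(T_n-\theta)^2$, we have
\begin{equation}\label{T}
\|(T_n-\theta)V_\theta^{\otimes n}\Psi_n\|^2\le\MSE_\theta .
\end{equation}
Note that $T_n$ commutes with all operators on $\cE^{\otimes n}$. Fix $\theta_0$, and let $r$ be a number larger than the right-hand side of (\ref{low}). Then $\MSE_\theta\le r/n^\alpha$ on some interval $U=U_{\theta_0,\epsilon}$ for all large $n$.

\emph{The case $\alpha=1$.}
We use the purification bound of \cite{FI}. Choose a continuous $h_\theta$ that satisfies the constraint in (\ref{j}) and is a minimizer for $\bar\sigma_\mu$ at $\theta_0$. Write $D_\theta=D_{\theta,h_\theta}$, and put
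\[
\Phi_\theta=V_\theta^{\otimes n}\Psi_n,\qquad
\Xi_\theta=\dot\Phi_\theta+i\sum_kh_\theta^{(k)}\Phi_\theta,
\]
where the superscript $(k)$ indicates the $k$-th factor. The vector $\Xi_\theta$ is a sum of $n$ terms, each with one $V_\theta$ replaced by $D_\theta$. They are orthogonal because $V_\theta^\dagger D_\theta=0$. Hence $\|\Xi_\theta\|^2=n\Tr\sigma_nD_\theta^\dagger D_\theta$, where $\sigma_n\to\bar\sigma_\mu$ is the average one-site marginal of the input. On $U$,
\[
\frac d{d\theta}\langle\Phi_\theta|T_n\Phi_\theta\rangle
=2\re\langle\Xi_\theta|(T_n-\theta)\Phi_\theta\rangle
\le\big(4r\Tr\sigma_nD_\theta^\dagger D_\theta\big)^{1/2}.
\]
By (\ref{T}), $\langle\Phi_\theta|T_n\Phi_\theta\rangle\to\theta$ uniformly on $U$. So the average of the left-hand side over $U$ tends to 1. Letting $n\to\infty$ and then shrinking $U$ gives $1\le r j_{\theta_0}(\bar\sigma_\mu)$.

\emph{The case $\alpha=2$.}
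Write $V,H$ for $V_{\theta_0},H_{\theta_0}$. For real $t$ and Hermitian $h$, put
\[
\Phi_n(t,h)=\big(e^{-ih/n}V_{\theta_0+t/n}\big)^{\otimes n}\Psi_n,\qquad
e_{t,h}(\sigma)=e^{-i\Tr\sigma(tH+V^\dagger hV)}.
\]
We have
\[
\big(e^{-ih/n}V_{\theta_0+t/n}\big)^\dagger e^{-ih'/n}V_{\theta_0+t'/n}
=I-\frac in\big((t'-t)H+V^\dagger(h'-h)V\big)+O(n^{-2}).
\]
Therefore Lemma \ref{l1} yields
\begin{equation}\label{gram}
\langle\Phi_n(t,h)|\Phi_n(t',h')\rangle\to\int e_{t'-t,h'-h}\,d\mu .
\end{equation}
The $e_{t,h}$ are exactly the plane waves in the variables $(x,y)$. On a compact set, any smooth function is a $C^1$ limit of trigonometric polynomials. So it suffices to consider in (\ref{B2}) finite sums $f=\sum_lc_le_{t_l,h_l}$ whose list of terms is invariant under $(c,t,h)\mapsto(\bar c,-t,-h)$.

Put $\tilde T=n(T_n-\theta_0)$ and
\[
b_l(t)=\langle(\tilde T-t)\Phi_n(t,0)|\Phi_n(t+t_l,h_l)\rangle,\qquad a(t)=\sum_lc_lb_l(t).
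\]
For bounded $t$ and large $n$, (\ref{T}) gives
\[
|b_l(t)|\le\sqrt r,\qquad
|a(t)|\le\sqrt r\,\Big\|\sum_lc_l\Phi_n(t+t_l,h_l)\Big\| .
\]
By (\ref{gram}), the last norm tends to $\|f\|=(\int f^2d\mu)^{1/2}$. Using the symmetry of the list, and moving the unitary on $\cE^{\otimes n}$ across $\tilde T$, we find
\[
\overline{a(t)}=\sum_lc_l\langle\Phi_n(t-t_l,0)|(\tilde T-t)\Phi_n(t,h_l)\rangle .
\]
Since $\tilde T-t=(\tilde T-(t-t_l))-t_l$, it follows that
\begin{equation}\label{comm}
a(t)-\overline{a(t)}=\sum_lc_l\big(b_l(t)-b_l(t-t_l)\big)
+\sum_lc_lt_l\langle\Phi_n(t-t_l,0)|\Phi_n(t,h_l)\rangle .
\end{equation}
By (\ref{gram}), the last sum tends to $i\int\partial_xf\,d\mu$.

Now average (\ref{comm}) over a fixed $t$-interval of length $L$. If $\theta_0$ is an end point of $\Theta$, place this interval far enough to one side of $0$ that all parameters involved lie in $\Theta$. The average of the first sum is at most $2\sqrt r\sum_l|c_lt_l|/L$ in modulus. Let $n\to\infty$, using bounded convergence, and then let $L\to\infty$. We obtain
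\[
\int\partial_xf\,d\mu\le2\sqrt r\,\|f\|\le r+\|f\|^2 .
\]
Thus $B_{2,\theta_0}(\mu)\le r$.
\end{proof}

Next we construct estimators. A \emph{profile} is a real function $\psi\in C_c^\infty(\cD^\circ)$ with $\int\psi^2=1$. For a smooth vector field $v$ on $\cD^\circ$, that is, a smooth map into the traceless Hermitian matrices, put
\[
L_v\psi=\partial_v\psi+\tfrac12(\dv v)\psi .
\]
With $\|\cdot\|$ the norm of $L^2(\cD)$, define
\[
G_{1,\theta}(\psi)=\int\frac{\psi(\sigma)^2}{j_\theta(\sigma)}\,d\sigma,\qquad
G_{2,\theta}(\psi)=\inf\{\|L_v\psi\|^2\mid v(\sigma)\in\cV_\theta\text{ for all }\sigma\}.
\]

\begin{prop}\label{p2}
Let the family have order $\alpha$. Let $\psi$ be a profile, and let $g$ be a continuous function with $G_{\alpha,\theta}(\psi)<g(\theta)$ on $\Theta$. Then there are estimators such that
\[
n^\alpha\MSE_\theta(\rho_n,M^n)\le g(\theta)+o(1)
\]
uniformly on $\Theta$. The inputs $\rho_n$ depend only on $\psi$ and $n$.
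\end{prop}

\begin{proof}
\emph{Step 1: an exact identity.}
For a matrix $X$, write $|X\rr=\sum_{k,l}X_{kl}|k\rangle|l\rangle$. Let $\Psi_n\in L^2(\cD)\otimes(\cH\otimes\cR)^{\otimes n}$ be the unit vector
\[
\Psi_n(\sigma)=\psi(\sigma)\,|\sqrt\sigma\rr^{\otimes n}.
\]
The factor $L^2(\cD)$ belongs to the reference system. The marginal of $\Psi_n$ on the reference is supported on a space $\cR_n$ of dimension at most $d^n$. This space consists of smooth $\cR^{\otimes n}$-valued functions with compact support in $\cD^\circ$. The output, together with the environment, is
\[
\Phi_\theta(\sigma)=\psi(\sigma)\phi_\theta(\sigma)^{\otimes n},\qquad
\phi_\theta(\sigma)=V_\theta|\sqrt\sigma\rr .
\]

Let $v$ be a smooth vector field, and let $A(\sigma)$ be a Hermitian operator on $\cK\otimes\cR$ that is continuous in $\sigma$. The operator
\[
P_n=iL_v+\sum_{k=1}^nA(\sigma)^{(k)}
\]
does not act on the environment. It is symmetric on $\cK^{\otimes n}\otimes\cR_n$ by integration by parts. Put
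\[
\chi_\theta=(i\partial_v+A)\phi_\theta,\qquad
a_\theta=\langle\phi_\theta|\chi_\theta\rangle=\langle\phi_\theta|A\phi_\theta\rangle .
\]
The last equality holds because $\langle\phi_\theta|\partial_v\phi_\theta\rangle=\Tr\sqrt\sigma\,\partial_v\sqrt\sigma=\frac12\Tr v=0$. In particular, $a_\theta$ is real. For real $\delta$, the product rule gives
\[
(P_n-n\delta)\Phi_\theta=\big(iL_v\psi+n(a_\theta-\delta)\psi\big)\phi_\theta^{\otimes n}
+\psi\sum_{k=1}^n\phi_\theta^{\otimes k-1}\otimes(\chi_\theta-a_\theta\phi_\theta)\otimes\phi_\theta^{\otimes n-k}.
\]
The $n+1$ terms are orthogonal at each $\sigma$. Hence
\begin{equation}\label{exact}
\Big\|\Big(\frac{P_n}n-\delta\Big)\Phi_\theta\Big\|^2
=\frac{\|L_v\psi\|^2}{n^2}+\frac1n\int\psi^2\big(\|\chi_\theta\|^2-a_\theta^2\big)+\int\psi^2(a_\theta-\delta)^2 .
\end{equation}

Given a guess $\theta_0$, we measure the compression of $P_n$ to $\cK^{\otimes n}\otimes\cR_n$, which is a Hermitian matrix. For the outcome $p$ we report $\theta_0+p/n$. The orthogonal projection onto this subspace fixes $\Phi_\theta$ and does not increase norms. So the MSE is at most (\ref{exact}) with $\delta=\theta-\theta_0$.

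\emph{Step 2: the choice of $v$ and $A$.}
For each $\theta_0$ we choose them so that
\begin{equation}\label{unb}
a_{\theta_0}(\sigma)=0,\qquad \dot a_{\theta_0}(\sigma)=1\qquad\text{for all }\sigma\in\cD^\circ .
\end{equation}
In this step, symbols without a subscript refer to $\theta_0$. By (A1), the marginal of $\phi$ on $\cE$ is invertible, so Lemma \ref{l2} applies to $\phi$. For Hermitian $k$ on $\cE$ and traceless Hermitian $u$, differentiating $\langle\phi|k\phi\rangle=\Tr\sigma V^\dagger kV$ gives
\begin{equation}\label{env}
\im\langle-i\partial_u\phi|k\phi\rangle=\re\langle\partial_u\phi|k\phi\rangle=\tfrac12\Tr uV^\dagger kV .
\end{equation}

Let $\alpha=2$. Choose a $\cV_{\theta_0}$-valued field $v$ with $\|L_v\psi\|^2<g(\theta_0)$. Then (\ref{env}) vanishes for $u=v(\sigma)$, and Lemma \ref{l2} gives $A$ with $A\phi=-i\partial_v\phi$. Thus $\chi=0$ and $a=0$. Since $\dot V^\dagger V=iH$,
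\[
\dot a=2\re\langle\dot\phi|-i\partial_v\phi\rangle=2\re\Tr\sqrt\sigma H\,\partial_v\sqrt\sigma=\Tr Hv=1 .
\]
The orthogonal projection onto $\cV_\theta$ is an affine map that is continuous in $\theta$. Composing $v$ with it gives admissible fields at nearby points. Therefore $G_{2,\theta}(\psi)$ is upper semicontinuous in $\theta$. Moreover, by a finite covering of $\Theta$, we can choose $v$ and $A$ bounded on the support of $\psi$, uniformly in $\theta_0$.

Let $\alpha=1$. Let $h=h(\sigma)$ be the minimizer in (\ref{j}), and put $\xi=\dot\phi+ih\phi$. Then $\|\xi\|^2=j/4$. Also, $\xi$ is orthogonal to the range of $V$, which contains $\phi$ and every $\partial_u\phi$. Minimality implies $\im\langle\xi|k\phi\rangle=0$ whenever $V^\dagger kV=0$. Hence there is a unique $u=u(\sigma)\in\cS_{\theta_0}$ with
\[
\Tr uV^\dagger kV=-2\im\langle\xi|k\phi\rangle\quad\text{for all Hermitian }k .
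\]
Taking $k=I$ shows that $u$ is traceless. By (\ref{env}) and Lemma \ref{l2}, we have $\xi-i\partial_u\phi=A'\phi$ for a Hermitian $A'$ on $\cK\otimes\cR$. Set $v=2u/j$ and $A=2A'/j$. Then $\chi=2\xi/j$, so $a=0$ and $\|\chi\|^2=1/j$. Since $h$ commutes with $A$,
\[
\dot a=2\re\langle\dot\phi|A\phi\rangle=2\re\langle\xi|A\phi\rangle
=2\re\langle\xi|\chi-i\partial_v\phi\rangle=1 .
\]
The minimizer $h$ is found by minimizing a positive definite quadratic form over an affine space that is continuous in $\theta_0$. So $j$, $v$, $A$ and their $\sigma$-derivatives are continuous on $\Theta\times\cD^\circ$, and bounded on the support of $\psi$. In particular, $G_{1,\theta}(\psi)$ is continuous in $\theta$.

Below, $C$ denotes constants independent of $n$, $\theta$ and $\theta_0$. In both cases, (A1) and (\ref{unb}) give $|a_\theta-\delta|\le C\delta^2$ and $\|\chi_\theta-\chi_{\theta_0}\|\le C|\delta|$ on the support of $\psi$. By (\ref{exact}), the measurement for the guess $\theta_0$ satisfies
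\begin{equation}\label{loc}
\MSE_\theta\le\frac{g(\theta_0)}{n^\alpha}+C\Big(\frac1{n^{\alpha+1}}+\frac{|\delta|^\alpha}n+\delta^4\Big),\qquad\delta=\theta-\theta_0 .
\end{equation}

\emph{Step 3: producing the guess.}
We adapt the measurement in stages, as in state estimation \cite{GM}, but keep the input fixed. Put $m=\lceil n^{3/4}\rceil$ and $N=n-6m$, and use the input
\[
|I/\sqrt d\rr^{\otimes m}\otimes\Psi_m^{\otimes5}\otimes\Psi_N .
\]

Measure each of the first $m$ outputs with a fixed informationally complete POVM having finitely many outcomes. By (A2) and compactness, its outcome distribution $q_\theta$ satisfies $|q_\theta-q_{\theta'}|\ge c|\theta-\theta'|$ for some $c>0$. Let $\theta_1$ minimize the distance from $q_{\theta_1}$ to the empirical distribution. Hoeffding's inequality gives
\begin{equation}\label{first}
\mathbb E(\theta_1-\theta)^8\le Cm^{-4}.
\end{equation}

Measure the next five blocks with the guess $\theta_1$, and let $\theta_2$ be the median of the five estimates. Given $\theta_1$, these estimates are independent. By (\ref{loc}), each has MSE at most $e=C(m^{-\alpha}+(\theta_1-\theta)^4)$. The median has error greater than $z$ only if three of the estimates do, which has probability at most $10(e/z^2)^3$. Therefore
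\[
\mathbb E[(\theta_2-\theta)^4\mid\theta_1]\le e^2+\int_{\sqrt e}^\infty4z^3\cdot10e^3z^{-6}\,dz=21e^2 .
\]
With (\ref{first}), this gives $\mathbb E(\theta_2-\theta)^4\le Cm^{-2\alpha}\le Cn^{-3\alpha/2}$.

Measure the last block with the guess $\theta_2$, and average (\ref{loc}) over $\theta_2$. We have $N/n\to1$ and $\mathbb E g(\theta_2)\to g(\theta)$ uniformly. The remainder terms are $O(n^{-\alpha-1}+n^{-1-3\alpha^2/8}+n^{-3\alpha/2})$, which is $o(n^{-\alpha})$ for $\alpha=1,2$. All stages have finitely many outcomes, and together they form one POVM on the output of a fixed input.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
Let $\ell$ be the infimum over $\mu$ on the right-hand side of (\ref{main}). It is finite. For $\alpha=1$, take the point mass at $I/d$. For $\alpha=2$, take the density $\psi^2$ of any profile, and use (\ref{easy}) below with the constant field $v_\theta^*$.

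Let $\mu$ satisfy $\sup_\theta wB_{\alpha,\theta}(\mu)\le\ell+\epsilon$. Lemma \ref{l3} gives a profile to which Proposition \ref{p2} applies with $g=(1+\epsilon)(\ell+\epsilon)/w+2\epsilon$. Letting $\epsilon\to0$ shows $\limsup n^\alpha R_n(w)\le\ell$.

Conversely, apply Proposition \ref{p1} to nearly optimal estimators along a subsequence that realizes $\liminf n^\alpha R_n(w)$. Since $w$ is continuous, we obtain a measure $\mu$ with
\[
\ell\le\sup_\theta w(\theta)B_{\alpha,\theta}(\mu)\le\liminf n^\alpha R_n(w).
\]
This proves (\ref{main}) and shows that the minimum is attained.

In the remaining case, the estimate $\theta_1$ of Step 3, applied to all $n$ uses, gives $R_n(w)=O(1/n)$. For the lower bound, take $\theta_0$ and $h$ with $V_{\theta_0}^\dagger hV_{\theta_0}=H_{\theta_0}$. Then $V_{\theta_0}^\dagger e^{i\delta h}V_{\theta_0+\delta}=I+O(\delta^2)$. Let $|\delta|=c/\sqrt n$, with $c$ small and $\theta_0+\delta\in\Theta$. For every pure input $\Psi$, the vectors $\Phi=V_{\theta_0}^{\otimes n}\Psi$ and $\Phi'=(e^{i\delta h}V_{\theta_0+\delta})^{\otimes n}\Psi$ then satisfy $|\langle\Phi|\Phi'\rangle|\ge1/2$. Now
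\[
\delta\langle\Phi|\Phi'\rangle=\langle(T_n-\theta_0)\Phi|\Phi'\rangle-\langle\Phi|(T_n-\theta_0-\delta)\Phi'\rangle .
\]
By (\ref{T}), the MSE is at least $c^2/(16n)$ at one of the two points.
\end{proof}

\section{Local bound and comparison with the Cram\'er-Rao bound}\label{s4}

The local asymptotic mini-max bound of \cite{Ha} is
\[
C_\alpha[\Lambda_{\theta_0}]=\inf_{\{(\rho_n,M^n)\}}\lim_{\epsilon\to0}\limsup_{n\to\infty}\sup_{\theta\in U_{\theta_0,\epsilon}}n^\alpha\MSE_\theta(\rho_n,M^n).
\]

\begin{cor}\label{c1}
For a family of order $\alpha$, we have $C_\alpha[\Lambda_\theta]=\min_\mu B_{\alpha,\theta}(\mu)$. This value is $\tilde C_1[\Lambda_\theta]$ for $\alpha=1$ and $\pi^2\tilde C_2[\Lambda_\theta]$ for $\alpha=2$.
\end{cor}

\begin{proof}
Proposition \ref{p1} gives $C_\alpha\ge\inf_\mu B_{\alpha,\theta}(\mu)$. For the converse, take a profile from Lemma \ref{l3}. Since $G_{\alpha,\theta}(\psi)$ is upper semicontinuous in $\theta$, we can apply Proposition \ref{p2} on a small interval with a constant $g$. For $\alpha=1$, the value of the minimum is given by (\ref{CR}).

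Let $\alpha=2$, and take $S\in\cS_\theta$ with $\|H_\theta-S\|=\Delta_\theta/2$. For $0<c<\pi/\Delta_\theta$, the function $f=c\tan(c(x-\Tr yS))$ is admissible in (\ref{B2}) and satisfies $\partial_xf-f^2=c^2$. Hence $B_{2,\theta}(\mu)\ge\pi^2/\Delta_\theta^2$ for every $\mu$.

For equality, use (\ref{vstar}). Let $\mu$ be the law of $\sigma_-+sv_\theta^*$, where $s\in[0,\Delta_\theta]$ has the density $u(s)^2$ with $u(s)=\sqrt{2/\Delta_\theta}\sin(\pi s/\Delta_\theta)$. Along this segment, $y$ is constant and $dx/ds=1$. Thus
\[
\int(\partial_xf-f^2)u^2\,ds=\int(-2fuu'-f^2u^2)\,ds\le\int(u')^2ds=\pi^2/\Delta_\theta^2 .\qedhere
\]
\end{proof}

The case $\alpha=1$ recovers \cite[Proposition 2]{Ha} under our conditions. The case $\alpha=2$ extends the factor $\pi^2$ of \cite{Ha,GDWB} to noisy families.

The global bound and the maximum of the local bounds are therefore $\min_\mu\sup_\theta$ and $\max_\theta\min_\mu$ of the same functional. Taking $w=1/C_\alpha$ in Theorem \ref{th1}, we see that the local bounds can be attained uniformly on $\Theta$ if and only if one $\mu$ minimizes all the $B_{\alpha,\theta}$. This is the case in phase estimation, where $H_\theta$ and $\cS_\theta$ are constant.

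To measure the largest possible discrepancy, let
\[
\lambda_d=\inf\{\|\nabla\psi\|^2\mid\psi\text{ a profile}\}
\]
be the lowest Dirichlet eigenvalue of $\cD$, and put
\[
\kappa_{1,d}=d,\qquad\kappa_{2,d}=\frac{2\lambda_d}{d^2-1}.
\]

\begin{thm}\label{th2}
For families of order 1 and of order 2, respectively,
\begin{align}
\max_\theta\tilde C_1[\Lambda_\theta]&\le\lim_{n\to\infty}nR_n\le\kappa_{1,d}\max_\theta\tilde C_1[\Lambda_\theta],\label{cmp1}\\
\pi^2\max_\theta\tilde C_2[\Lambda_\theta]&\le\lim_{n\to\infty}n^2R_n\le\kappa_{2,d}\max_\theta\tilde C_2[\Lambda_\theta].\label{cmp2}
\end{align}
For every $d$, each of the four inequalities is an equality for some family.

Moreover, for every $\epsilon>0$ there is a sequence of inputs, depending only on $d$, $\alpha$ and $\epsilon$, with the following property. For every family of order $\alpha$, suitable measurements give
\[
n^\alpha\MSE_\theta\le(1+\epsilon)\kappa_{\alpha,d}\,\tilde C_\alpha[\Lambda_\theta]+o(1)
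\]
uniformly on $\Theta$.
\end{thm}

\begin{proof}
The lower bounds follow from Theorem \ref{th1} and Corollary \ref{c1}. The upper bounds follow from the last assertion. By Proposition \ref{p2}, it is enough to find a profile, independent of the family, with $G_{\alpha,\theta}(\psi)\le(1+\epsilon/2)\kappa_{\alpha,d}\tilde C_\alpha[\Lambda_\theta]$.

For $\alpha=1$, take $\psi$ supported in $\{\sigma\mid(1+\epsilon/2)d\,\sigma>I\}$. On this set, $(1+\epsilon/2)d\,\sigma\ge\sigma'$ for every $\sigma'\in\cD$. The monotonicity and homogeneity of $j_\theta$, together with (\ref{CR}), give the claim.

For $\alpha=2$, note that the Dirichlet ground state of $\cD$ is positive and unique, hence invariant under unitary conjugation. Approximate it in $H_0^1$ by test functions, average them over the unitary group, and normalize. This gives an invariant profile with $\|\nabla\psi\|^2\le(1+\epsilon/2)\lambda_d$. The quadratic form $v\mapsto\|\partial_v\psi\|^2$ on constant fields is invariant, and its trace is $\|\nabla\psi\|^2$. Conjugation acts irreducibly on the traceless Hermitian matrices, so
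\[
\|\partial_v\psi\|^2=\frac{\Tr v^2}{d^2-1}\|\nabla\psi\|^2 .
\]
Taking $v=v_\theta^*$ and using (\ref{vstar}) proves the claim.

The lower bound in (\ref{cmp1}) is attained by any channel that discards its input, since $j_\theta$ is then constant on $\cD$. The lower bound in (\ref{cmp2}) is attained by $F(\theta)=e^{-i\theta H}$ on a short interval. The upper bounds are attained by Examples 1 and 3 in Section \ref{s5}.
\end{proof}

The constant in (\ref{cmp2}) satisfies
\[
\kappa_{2,2}=\frac{4\pi^2}3,\qquad\kappa_{2,3}=\frac{14\pi^2}3,\qquad\kappa_{2,d}\asymp d^3 .
\]
For $d=2$, the set $\cD$ is a three-dimensional ball of radius $1/\sqrt2$, so $\lambda_2=2\pi^2$.

For general $d$, the Laplacian of an invariant function $u$ is $Q^{-1}\nabla_p^2(Qu)$, where $p$ is the vector of eigenvalues and $Q=\prod_{k<l}(p_k-p_l)$. Thus the ground state times $Q$ is a positive Dirichlet eigenfunction of the simplex $\{p_1\ge\dots\ge p_d\ge0,\ \sum p_k=1\}$. So $\lambda_d$ is also the lowest eigenvalue of this simplex. That eigenvalue has already been studied in port-based teleportation \cite{CLM} and in $SU(d)$ estimation \cite{YYM}, and the following evaluations are included only for completeness.

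For $d=3$, the simplex is half of an equilateral triangle of side $s=\sqrt{2/3}$. Hence $\lambda_3=112\pi^2/(9s^2)=56\pi^2/3$.

In general the simplex has volume $\sqrt d/((d-1)!\,d!)$, and the Faber-Krahn inequality gives $\lambda_d\ge cd^5$. For the opposite bound, take as a trial function the product of the barycentric coordinates $q_k=k(p_k-p_{k+1})$, with $p_{d+1}=0$. Its logarithm has squared gradient at most $4\sum_kk^2q_k^{-2}$. Its normalized square is the Dirichlet distribution with parameters $(3,\dots,3)$, under which $q_k^{-2}$ has mean $(3d-1)(3d-2)/2$. Therefore $\lambda_d\le Cd^5$.

\section{Examples}\label{s5}

In all four examples, the Cram\'er-Rao bound is identically 1. So the local bound is identically 1 for order 1, and identically $\pi^2$ for order 2.

\paragraph{Example 1: equality in the upper bound of (\ref{cmp1}).}
Let $\Theta=[0,1]$. Choose smooth functions $\varphi_1,\dots,\varphi_d$ with $\varphi_k(0)=1$, $\dot\varphi_k\ge0$ and $\max_k\dot\varphi_k\equiv1$. Require also that, for each $k$, there is a point $\theta_k$ with $\dot\varphi_l(\theta_k)=\delta_{kl}$. Overlapping plateau functions provide such derivatives. Take the Kraus operators
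\[
F_{k,0}=\cos(\varphi_k/2)\,|k,0\rangle\langle k|,\qquad F_{k,1}=\sin(\varphi_k/2)\,|k,1\rangle\langle k| .
\]
Since $1\le\varphi_k\le2$, conditions (A1)--(A3) hold. We have $H_\theta=0$, and $\dot F_a^\dagger F_b=F_a^\dagger\dot F_b$ for all indices $a,b$. So the term linear in $h$ vanishes in (\ref{j}), and $j_\theta(\sigma)=\sum_k\sigma_{kk}\dot\varphi_k^2$. Therefore $\tilde C_1\equiv1$, while $\max_k1/j_{\theta_k}(\sigma)\ge d$ for every $\sigma$. Hence $nR_n\to d$.

\paragraph{Example 2: a qubit.}
Let $X,Y,Z$ be the Pauli matrices, and put $H=(X+Y+Z)/2$ and $\Theta=[0,4\pi/(3\sqrt3)]$. The channel applies $e^{-i\theta H}$, measures $X$ or $Y$ with equal probability, and outputs the basis and the result. The channel determines the rotation, whose angle $\sqrt3\,\theta$ stays below $2\pi$. Conditions (A1)--(A3) hold.

The Kraus span is the orthogonal complement of $Z_\theta=e^{i\theta H}Ze^{-i\theta H}$, and $\Tr Z_\theta H=1$. Thus $\cV_\theta=\{Z_\theta\}$, $\Delta_\theta=1$ and $G_{2,\theta}(\psi)=\|\partial_{Z_\theta}\psi\|^2$. As $\theta$ runs over $\Theta$, the matrix $Z_\theta$ passes through all of $X$, $Y$ and $Z$. For every profile,
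\[
\max_\theta G_{2,\theta}(\psi)\ge\tfrac13\big(\|\partial_X\psi\|^2+\|\partial_Y\psi\|^2+\|\partial_Z\psi\|^2\big)=\tfrac23\|\nabla\psi\|^2\ge\tfrac43\pi^2 .
\]
By Lemma \ref{l3}, the same lower bound holds for $\sup_\theta B_{2,\theta}(\mu)$ and every $\mu$. Together with (\ref{cmp2}), this gives three different values:
\[
\tilde C_2\equiv1,\qquad C_2\equiv\pi^2,\qquad\lim n^2R_n=\tfrac43\pi^2 .
\]

\paragraph{Example 3: equality in the upper bound of (\ref{cmp2}).}
Let $Z=|1\rangle\langle1|-|2\rangle\langle2|$ on $\mathbb C^d$. By Schur's lemma and Carath\'eodory's theorem, there are finitely many unitaries $W_k$ and probabilities $\pi_k$ such that
\begin{equation}\label{frame}
\sum_k\pi_k(\Tr uW_k^\dagger ZW_k)^2=\frac{2\Tr u^2}{d^2-1}
\end{equation}
for every traceless Hermitian $u$. Let $W(\theta)$, $\theta\in[0,1]$, be a smooth curve of unitaries through all the $W_k$. Put
\[
U_\theta=e^{-i\gamma(\theta)Z}W(\theta),\qquad Z_\theta=U_\theta^\dagger ZU_\theta=W(\theta)^\dagger ZW(\theta),
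\]
where $\gamma$ solves $2\dot\gamma+\Tr(Z_\theta\,iW^\dagger\dot W)=1$.

Choose a POVM $\{E_l\}$ with non-zero elements whose real span is the orthogonal complement of $Z$. For instance, take the matrices $(I\pm Y_l)/(2(d^2-2))$, where the $Y_l$ have norm at most 1 and form a basis of the traceless Hermitian matrices orthogonal to $Z$. Take the Kraus operators
\[
F_{b,l}=\sqrt{p_b(\theta)}\,|b,l\rangle\otimes\sqrt{E_l}\,U_\theta,\qquad b=0,1,
\]
with $p_0=(1+\theta)/3$ and $p_1=1-p_0$. The bit $b$ guarantees (A2), and (A1) is clear.

Here $H_\theta=iU_\theta^\dagger\dot U_\theta$ and $\Tr Z_\theta H_\theta=1$, and $\cS_\theta$ is the orthogonal complement of $Z_\theta$. So (A3) holds, $\cV_\theta=\{Z_\theta\}$ and $\Delta_\theta=1$. Apply (\ref{frame}) with $u=\nabla\psi(\sigma)$ and integrate over $\sigma$. This gives $\max_\theta G_{2,\theta}(\psi)\ge\kappa_{2,d}$ for every profile. As in Example 2, we conclude that $n^2R_n\to\kappa_{2,d}$.

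\paragraph{Example 4: commuting unitaries.}
The gap does not require noise. Take $q$ functions $\varphi_1,\dots,\varphi_q$ as in Example 1, and the unitary $|0\rangle\langle0|+\sum_ke^{-i\varphi_k(\theta)}|k\rangle\langle k|$ on $\mathbb C^{q+1}$. Then $\Delta_\theta=1$, and $x(\sigma)=\sigma_{kk}$ at $\theta_k$. The function $f=-1/(2(x+\epsilon))$ satisfies $\partial_xf-f^2=1/(4(x+\epsilon)^2)$. Jensen's inequality and the limit $\epsilon\to0$ give
\[
B_{2,\theta_k}(\mu)\ge\frac1{4(\bar\sigma_\mu)_{kk}^2}.
\]
Some $k\in\{1,\dots,q\}$ has $(\bar\sigma_\mu)_{kk}\le1/q$. So $\lim n^2R_n\ge q^2/4$, which exceeds $\pi^2$ for $q\ge7$.

\section{Discussion}

We have computed the asymptotic mini-max bound of the parallel scheme for regular families of both orders. For $\alpha=1$, an input matters only through its average one-site marginal, and the formula is a quantum analogue of a maximin experimental design. For $\alpha=2$, the whole limiting measure $\mu$ matters. In both cases, the mini-max bound is within a factor of the worst Cram\'er-Rao bound that depends only on $d$, and we have found the best such factor. Theorem \ref{th1} also gives a necessary and sufficient condition for the order $1/n^2$ in the mini-max sense, namely $H_\theta\notin\cS_\theta$ at every point.

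If the input may be chosen after a preliminary measurement, the two-step argument of \cite{Ha} applies and reaches $\max_\theta C_\alpha[\Lambda_\theta]$. One round of feedback thus lowers the leading coefficient by the factor $d$ in Example 1, and by the factor $\kappa_{2,d}/\pi^2$ in Example 3. The Cram\'er-Rao approach cannot detect this gain, because the asymptotic Fisher information is the same for parallel and adaptive schemes \cite{ZJ,KGAD}.

Some problems remain open. When $\Delta_\theta$ vanishes only on part of $\Theta$, we have determined the order of $R_n$ but not its coefficient. We have also excluded points where the Kraus rank or $\dim\cS_\theta$ changes. Finally, Proposition \ref{p2} measures a single observable, and a version for several parameters would require a joint measurement of non-commuting ones.

\appendix
\section*{Lemmas needed for Theorem \ref{th1}}

\begin{lem}\label{l1}
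Let $\omega_n$ be states on $\cH^{\otimes n}$, given for infinitely many $n$. There are a subsequence and a probability measure $\mu$ on $\cD$ such that the average one-site marginal of $\omega_n$ tends to $\bar\sigma_\mu$, and
\[
\Tr\omega_n(I+X_n/n)^{\otimes n}\to\int e^{\Tr\sigma X}\mu(d\sigma)
\]
whenever the matrices $X_n$ converge to $X$.
\end{lem}

\begin{proof}
We may average $\omega_n$ over permutations. By a diagonal argument, its $k$-site marginals $\omega_n^{[k]}$ converge for all $k$ along a subsequence. The limits form a consistent family of permutation-invariant states. The quantum de Finetti theorem \cite{St,HM} states that such a family has the form $\int\sigma^{\otimes k}\mu(d\sigma)$ for a single $\mu$. Now
\[
\Tr\omega_n(I+X_n/n)^{\otimes n}=\sum_{k=0}^n\binom nkn^{-k}\Tr\omega_n^{[k]}X_n^{\otimes k}.
\]
The $k$-th term is bounded by $(\sup_n\|X_n\|)^k/k!$, and it tends to $\int(\Tr\sigma X)^k\mu(d\sigma)/k!$. Dominated convergence completes the proof.
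\end{proof}

\begin{lem}\label{l2}
Let $\phi,\zeta\in\mathcal F\otimes\cE$, where $\mathcal F$ is finite-dimensional and the marginal of $\phi$ on $\cE$ is invertible. Suppose that $\im\langle\zeta|k\phi\rangle=0$ for all Hermitian $k$ on $\cE$. Then $\zeta=A\phi$ for a Hermitian $A$ on $\mathcal F$, which can be chosen smoothly in $(\phi,\zeta)$.
\end{lem}

\begin{proof}
Write $\phi=|X\rr$ and $\zeta=|Y\rr$. Then $X$ is injective, and the hypothesis says that $Y^\dagger X$ is Hermitian. With $X^+=(X^\dagger X)^{-1}X^\dagger$, the matrix
\[
A=YX^++(YX^+)^\dagger-(X^+)^\dagger Y^\dagger XX^+
\]
is Hermitian and satisfies $AX=Y$.
\end{proof}

\begin{lem}\label{l3}
Let the family have order $\alpha$. For every $\mu$ and every $\epsilon>0$, there is a profile $\psi$ such that
\[
G_{\alpha,\theta}(\psi)\le(1+\epsilon)B_{\alpha,\theta}(\mu)+\epsilon\quad\text{for all }\theta\in\Theta .
\]
\end{lem}

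\begin{proof}
For $\alpha=1$, take any profile supported in the non-empty open set $\{\sigma\in\cD\mid(1+\epsilon)\sigma>\bar\sigma_\mu\}$, and use the monotonicity of $j_\theta$.

Let $\alpha=2$. We identify a density with its measure. If $v$ is a $\cV_\theta$-valued field, then $\partial_v[f(x,y)]=\partial_xf$. Since $\dv(\psi^2v)=2\psi L_v\psi$, integration by parts gives
\begin{equation}\label{parts}
\int\psi^2(\partial_xf-f^2)=-2\langle\psi f,L_v\psi\rangle-\|\psi f\|^2 .
\end{equation}
In particular, every profile satisfies
\begin{equation}\label{easy}
B_{2,\theta}(\psi^2)\le\|L_v\psi\|^2 .
\end{equation}

We first show that
\begin{equation}\label{dual}
G_{2,\theta}(\psi)\le B_{2,\theta}(\psi^2)\quad\text{if $\psi\ge0$ and $\Omega=\{\psi>0\}$ is convex.}
\end{equation}
Fix a constant $v_0\in\cV_\theta$, and let $\mathcal W=\cV_\theta-v_0$. This is the space of directions along which both $x$ and $y$ are constant. Let $\mathcal L\subset L^2(\Omega)$ be the space of functions $L_u\psi$ with $u\in C_c^\infty(\Omega;\mathcal W)$. Using the fields $v_0+u$, we get
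\begin{equation}\label{dist}
G_{2,\theta}(\psi)\le{\rm dist}(L_{v_0}\psi,\mathcal L)^2
=\sup_{\gamma\perp\mathcal L}\big(-2\langle\gamma,L_{v_0}\psi\rangle-\|\gamma\|^2\big).
\end{equation}
If $\gamma\perp\mathcal L$, then $\int(\gamma/\psi)\dv(\psi^2u)=0$ for all such $u$. The fields $\psi^2u$ exhaust $C_c^\infty(\Omega;\mathcal W)$. So the distributional derivatives of $\gamma/\psi$ along $\mathcal W$ vanish. Since $\Omega$ is convex, $\gamma/\psi$ is almost everywhere a function $f(x,y)$. This function is square integrable for the law of $(x,y)$ under $\psi^2$, and smooth functions are dense in that $L^2$ space. Hence (\ref{parts}) and (\ref{dist}) imply (\ref{dual}).

It remains to regularize $\mu$. Let $\sigma$ have the law $\mu$, and let $\tau$ be independent of $\sigma$, with a smooth density of compact support in $\cD^\circ$. For $0<\eta<1$, the matrix $(1-\eta)\sigma+\eta\tau$ has a smooth density $p$ of compact support in $\cD^\circ$. Given $f$ and $\tau$, put
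\[
\tilde f(x,y)=(1-\eta)f\big((1-\eta)x+\eta x(\tau),\,(1-\eta)y+\eta y(\tau)\big).
\]
Then $\partial_x\tilde f-\tilde f^2$ equals $(1-\eta)^2(\partial_xf-f^2)$ evaluated at the shifted point. Integrating over $\sigma$ and then over $\tau$, we obtain
\[
B_{2,\theta}(p)\le(1-\eta)^{-2}B_{2,\theta}(\mu).
\]

Choose $c>0$ so that the convex open set $\Omega=\{\sigma\in\cD\mid\det\sigma>c\}$ contains the support of $p$. Let $b$ be the profile proportional to $\exp(-1/(\det\sigma-c))$ on $\Omega$ and zero elsewhere. By (\ref{easy}) and (\ref{vstar}), $B_{2,\theta}(b^2)$ is bounded on $\Theta$. For $0<\eta'<1$, put
\[
\psi=\big((1-\eta')p+\eta'b^2\big)^{1/2}.
\]
This function is positive on $\Omega$, and it equals $\sqrt{\eta'}\,b$ outside the support of $p$. So it is a profile to which (\ref{dual}) applies. By convexity,
\[
G_{2,\theta}(\psi)\le(1-\eta)^{-2}B_{2,\theta}(\mu)+\eta'\sup_{\theta'}B_{2,\theta'}(b^2).
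\]
Choosing first $\eta$ and then $\eta'$ small enough proves the lemma.
\end{proof}

\end{document}
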